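\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath, amsthm}
\usepackage{amssymb}
\usepackage{indentfirst}
\usepackage[left=1in,right=1in,top=1in,bottom=1.5in]{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{question}{Question}

\begin{document}
\title{Right-equidistant sequences beyond the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence of points in a normed space is right-equidistant if each point has the same distance to all later points. Polyanskii proved that in dimension $d$ such a sequence has length $O(3^d d)$. Golovanov, Kupavskii and Sagdeev showed that for the maximum norm the largest length is $2^{d+1}-1$. They asked whether the length is always less than twice the size of the largest equilateral set, which would make the maximum norm extremal.

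We show that the answer is negative, and that no bound of the form $(2+o(1))^d$ holds. For every $d\ge 5$ we construct a smooth, strictly convex norm on $\R^d$ that has a right-equidistant sequence of length at least $\frac{2}{25}\,5^{d/2}$, while all its equilateral sets have at most $2d+2$ points.
\end{abstract}

\section{Introduction}

A subset of a normed space is {\it equilateral} if all distances between its distinct points are equal. In 1971, Petty \cite{Pe} deduced from the theorem of Danzer and Gr\"unbaum \cite{DG} on antipodal sets that an equilateral set in a $d$-dimensional normed space has at most $2^d$ points. The vertices of a cube in the maximum norm show that this is sharp.

There is a natural ordered version of this notion. A sequence $x_1,\ldots,x_n$ of distinct points is {\it right-equidistant} if there are numbers $r_1,\ldots,r_{n-1}$ such that
\begin{equation}\label{re}
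\|x_i-x_j\|=r_i \qquad\text{for all } 1\le i<j\le n.
\end{equation}
In terms of the unit ball $K$, the boundary of each homothet $x_i+r_iK$ passes through all the later points.

\begin{defi}
For a finite-dimensional normed space $X$, let $e(X)$ be the largest size of an equilateral set in $X$, and let $r(X)$ be the largest length of a right-equidistant sequence in $X$. Let $r(d)$ be the maximum of $r(X)$ over all spaces $X$ of dimension $d$.
\end{defi}

The problem of estimating $r(d)$ goes back to Nasz\'odi, Pach and Swanepoel \cite{NPS}, who proved that $r(d)=O(6^d d^2\log d)$ and used this to bound the size of $k$-distance sets in normed spaces. Polyanskii \cite{Po} lowered the bound to $O(3^d d)$, and Nasz\'odi and Swanepoel \cite{NS} found a shorter proof of his result.

Particular spaces were studied by Golovanov, Kupavskii and Sagdeev \cite{GKS}. They observed that $r(\ell_2^d)=d+2$, and proved that $r(\ell_1^d)\ge 4d-1$ and $r(\ell_\infty^d)=2^{d+1}-1$. Thus
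\begin{equation}\label{known}
2^{d+1}-1\le r(d)\le O(3^d d),
\end{equation}
and we are not aware of any later improvement on either side.

There is some reason to expect that the base $2$ in \eqref{known} is the correct one. A standard volume argument (see Swanepoel \cite{S}) gives this base for every sequence whose distances are not spread over exponentially many scales.

\begin{prop}\label{pr}
Consider a right-equidistant sequence of length $n\ge 2$ in a $d$-dimensional normed space, and let $\Delta$ be the ratio of its largest distance to its smallest distance. Then
$$
n\le 2^{d+1}(1+d\log_2\Delta).
$$
\end{prop}

Moreover, the sequences in $\ell_1^d$ and $\ell_\infty^d$ from \cite{GKS} are both built from an equilateral set, by using two multiples of each of its non-zero points. This led Golovanov, Kupavskii and Sagdeev to the following question.

\begin{question}[{\cite[Question 1]{GKS}]}\label{q}
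Does every finite-dimensional normed space $X$ satisfy
$$
r(X)\le 2e(X)-1?
$$
\end{question}

By Petty's theorem, a positive answer would give $r(d)=2^{d+1}-1$. Our first result shows that even this consequence fails, and by an exponential factor.

\begin{theorem}\label{t1}
For every $m\ge 1$ we have $r(2m+3)\ge 5^m$ and $r(2m+4)\ge 2\cdot 5^m$. In particular, for all $d\ge 5$,
\begin{equation}
r(d)\ge \frac{2}{25}\,\big(\sqrt5\,\big)^d.
\end{equation}
\end{theorem}

Since $5^{13}>2^{30}$, the maximum norm is not extremal in any dimension $d\ge 29$. We do not determine the exact rate of growth of $r(d)$: its base lies between $\sqrt5\approx 2.236$ and $3$.

The proof starts from an ordered pentagon in the plane that satisfies a one-sided form of antipodality. This property is preserved by Cartesian products taken in the lexicographic order, which gives $5^m$ points in $\R^{2m}$. Three more coordinates, shared by all $m$ factors, turn the relevant inequalities into strict ones. We then shrink the $k$-th point by a factor $\lambda^k$ and choose the norm to fit the resulting sequence. Several of these devices have been used before. Powers of a fixed low-dimensional configuration appear in the constructions of acute sets by Harangi \cite{H} and by Kupavskii and Zakharov \cite{KZ}. Extra dimensions were used to remove right angles by Zakharov \cite{Z} and by Gerencs\'er and Harangi \cite{GH}. Geometrically decreasing scales appear in the examples of \cite{GKS}.

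The second result shows that such long sequences do not require large equilateral sets.

\begin{theorem}\label{t2}
For every $d\ge 5$, the lower bounds of Theorem~\ref{t1} hold for $r(X)$, where $X$ is a smooth, strictly convex $d$-dimensional normed space with
$$
e(X)\le 2d+2.
$$
\end{theorem}

Hence the answer to Question~\ref{q} is negative in every dimension $d\ge 8$, and $r(X)$ cannot be bounded by any subexponential function of $e(X)$. To prove Theorem~\ref{t2}, we note that our sequence prescribes only finitely many unit vectors. We take the unit sphere to be a generic algebraic hypersurface of high degree through these vectors, and exclude large equilateral sets by counting parameters. The idea that a generic norm has few unit distances comes from the work of Matou\v sek \cite{M} and of Alon, Buci\'c and Sauermann \cite{ABS}. Their theorems concern norms with no prescribed unit vectors, so we give a direct argument.

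\section{The proofs}

\begin{proof}[Proof of Proposition~\ref{pr}]
Let $K$ be the unit ball, and rescale so that the smallest $r_i$ in \eqref{re} is $1$. Split the points $x_1,\ldots,x_{n-1}$ into classes according to the integer $t\ge0$ for which $(1+\frac1d)^t\le r_i<(1+\frac1d)^{t+1}$. Since $(1+\frac1d)^d\ge 2$, there are at most $1+d\log_2\Delta$ non-empty classes.

All distances within a class $S$ lie in an interval $[s,(1+\frac1d)s]$. Therefore the set $U=S+\frac s2K$ is a union of $|S|$ non-overlapping balls, and $U-U\subset(2+\frac1d)sK$. By the Brunn--Minkowski inequality,
$$
|S|\,s^d\,{\rm Vol}(K)=2^d\,{\rm Vol}(U)\le{\rm Vol}(U-U)\le\Big(2+\frac1d\Big)^d s^d\,{\rm Vol}(K).
$$
As $(1+\frac1{2d})^d<2$, we get $|S|\le 2^{d+1}-1$. It remains to sum over the classes and add the point $x_n$.
\end{proof}

Both theorems rest on the following notion, which involves no norm.

\begin{defi}
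A sequence $p_1,\ldots,p_n$ in a real vector space is {\rm steep} if for every pair $i<j$ there is a linear functional $\ell$ such that
\begin{itemize}
\item[\rm(a)] $\ell(p_k)\le\ell(p_i)$ for all $1\le k\le n$;
\item[\rm(b)] $\ell(p_k)\ge\ell(p_j)$ for all $i\le k\le j$;
\item[\rm(c)] $\ell(p_i)+\ell(p_k)>2\ell(p_j)$ for all $1\le k\le n$.
\end{itemize}
\end{defi}

Condition (c) says that from $p_i$ to $p_j$ the functional drops by more than half of its range on the whole sequence. If (b) were required for all $k$, the points would form an antipodal set, and there could be at most four of them in the plane. As (b) concerns only the points between $p_i$ and $p_j$, there is room for a fifth.

\begin{lemma}\label{l1}
For every $m\ge1$ there is a steep sequence of length $5^m$ in $\R^{2m}$ and a steep sequence of length $2\cdot5^m$ in $\R^{2m+1}$.
\end{lemma}

\begin{proof}
Consider the points
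$$
p_1=(0,0),\quad p_2=(0,7),\quad p_3=(7,13),\quad p_4=(13,9),\quad p_5=(13,0).
$$
The table gives a functional for each of the ten pairs $i<j$, together with its values.
$$
\begin{array}{l|c|rrrrr}
\text{pairs} & \ell(x,y) & p_1 & p_2 & p_3 & p_4 & p_5\\ \hline
i=1,\ j=2 & -y & 0 & -7 & -13 & -9 & 0\\
i\in\{1,2\},\ j\in\{3,4,5\} & -x & 0 & 0 & -7 & -13 & -13\\
i=3,\ j\in\{4,5\} & 7y-6x & 0 & 49 & 49 & -15 & -78\\
i=4,\ j=5 & 2x+3y & 0 & 21 & 53 & 53 & 26
\end{array}
$$
Conditions (a) and (b) can be read off from the rows. For (c), it is enough in each row to take the smallest value of $\ell(p_k)$ and the largest permitted value of $\ell(p_j)$. The four resulting inequalities are
$$
0-13>-14,\qquad 0-13>-14,\qquad 49-78>-30,\qquad 53+0>52.
$$
So $p_1,\ldots,p_5$ is steep. The sequence $0,1$ in $\R$ is steep as well, with $\ell(x)=-x$.

Now let $a_1,\ldots,a_n$ and $b_1,\ldots,b_{n'}$ be steep sequences, and list the points $(a_k,b_{k'})$ in the lexicographic order of $(k,k')$. We claim that this sequence is steep. Take two indices $(i,i')<(j,j')$. If $i<j$, apply the functional of the pair $a_i,a_j$ to the first component. Every index $(k,k')$ between the two chosen ones has $i\le k\le j$, so (b) holds. If $i=j$, apply the functional of the pair $b_{i'},b_{j'}$ to the second component. Every index $(k,k')$ between the two chosen ones now has $k=i$ and $i'\le k'\le j'$, so (b) holds again. In both cases (a) and (c) are inherited from the corresponding factor.

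The lemma follows by taking the product of $m$ pentagons, with one more factor $0,1$ in odd dimension.
\end{proof}

The next lemma produces the points of our sequence. Its second assertion is needed only for Theorem~\ref{t2}.

\begin{lemma}\label{l2}
Suppose that $\R^{d-3}$ contains a steep sequence of length $n$. Then there are points $x_1,\ldots,x_n\in\R^d$ and a number $\lambda>0$ such that the vectors
$$
v_{ij}=\lambda^{-i}(x_i-x_j),\qquad 1\le i<j\le n,
$$
have the following properties.
\begin{itemize}
\item[\rm1.] For each pair $i<j$ there is a linear functional $g_{ij}$ with $g_{ij}(v_{ij})=1$ and $|g_{ij}(v_{ab})|<1$ for all $(a,b)\ne(i,j)$.
\item[\rm2.] If $\sum_{i<j}\sigma_{ij}v_{ij}=0$ with $\sigma_{ij}\in\{-1,0,1\}$, then all $\sigma_{ij}$ are zero.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p_1,\ldots,p_n$ be the steep sequence, and put $u_k=(p_k,1,k,k^2)\in\R^d$. Fix $i<j$, let $\ell$ be the functional of this pair, and let $\varepsilon>0$. Thanks to the last three coordinates, there is a linear functional $f=f_{ij}$ on $\R^d$ with
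$$
f(u_k)=\ell(p_k)-\ell(p_j)+\varepsilon h(k),\qquad\text{where}\quad h(k)=\Big(j-i-\frac12\Big)^2-(k-i)^2.
$$
The function $h$ has its only maximum at $i$, is positive for $i\le k\le j-1$, and is negative at $j$. By (a), we have $f(u_k)<f(u_i)$ for $k\ne i$. By (c), we have $f(u_i)+f(u_k)>0$ for all $k$, provided that $\varepsilon$ is small enough. Together with (b), this gives
\begin{equation}\label{strict}
|f(u_k)|<f(u_i)\ \text{ for } k\ne i,\qquad f(u_k)>0\ \text{ for } i\le k<j,\qquad f(u_j)<0.
\end{equation}

Choose such a functional $f_{ij}$ for every pair. The finitely many inequalities \eqref{strict} are strict, so they survive a small perturbation of the vectors $u_k$. We may thus assume that the first coordinates of $u_1,\ldots,u_n$ are linearly independent over $\Q$. Let $\lambda=1/L$, where $L\ge2$ is a large integer, and put $x_k=\lambda^ku_k$. Then
$$
v_{ab}=u_a-\lambda^{b-a}u_b.
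$$

To prove the first assertion, fix $i<j$ and write $f=f_{ij}$. By \eqref{strict}, we have $f(v_{ij})>f(u_i)>0$. We show that $|f(v_{ab})|<f(v_{ij})$ for all $(a,b)\ne(i,j)$ when $\lambda$ is small enough. If $a\ne i$, this holds because $|f(v_{ab})|$ tends to $|f(u_a)|<f(u_i)$ as $\lambda\to0$. If $a=i$, then $f(v_{ib})$ tends to $f(u_i)$ and so is positive for small $\lambda$. Moreover,
$$
f(v_{ij})-f(v_{ib})=\lambda^{j-i}\big(\lambda^{b-j}f(u_b)-f(u_j)\big).
$$
For $b<j$ the right-hand side is positive because $f(u_b)>0>f(u_j)$. For $b>j$ the expression in brackets tends to $-f(u_j)>0$. There are finitely many pairs, so one value of $L$ works for all of them, and we may take $g_{ij}=f_{ij}/f_{ij}(v_{ij})$.

For the second assertion, expand $\sum\sigma_{ij}v_{ij}=0$ as a linear combination of $u_1,\ldots,u_n$. Its coefficients are rational, so they all vanish. That is, for every $k$,
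$$
\sum_{j>k}\sigma_{kj}=\sum_{i<k}\sigma_{ik}L^{i-k}.
$$
The left-hand side is an integer and the right-hand side has absolute value less than $1$, so both are zero. A non-empty finite signed sum of distinct powers of $L$ is not zero, since its largest term outweighs all the others together. Hence $\sigma_{ik}=0$ for all $i<k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $n=5^m$ if $d=2m+3$, and $n=2\cdot5^m$ if $d=2m+4$. In both cases $n\ge\frac2{25}5^{d/2}$. By Lemma~\ref{l1}, we may apply Lemma~\ref{l2} with these $n$ and $d$. Write $|x|$ for the Euclidean length of $x$, choose $\delta>0$ so that $\delta|v_{ij}|\le\frac12$ for all $i<j$, and define a norm on $\R^d$ by
$$
\|x\|=\max\Big\{\delta|x|,\ \max_{i<j}|g_{ij}(x)|\Big\}.
$$
Then $\|v_{ij}\|=1$, that is, $\|x_i-x_j\|=\lambda^i$ for all $i<j$. So the points $x_1,\ldots,x_n$ are distinct and form a right-equidistant sequence.
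\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Keep the points $x_k$ and the number $\delta$ from the previous proof. Relabel the vectors $v_{ij}$ and the functionals $g_{ij}$ as $v_1,\ldots,v_M$ and $g_1,\ldots,g_M$, where $M=\binom n2$. The sequence $x_1,\ldots,x_n$ is right-equidistant for every norm in which all $v_a$ are unit vectors. It therefore suffices to find such a norm that is smooth, strictly convex and has no equilateral set of size $q=2d+3$.

We first describe a family of norms. Put $D=d(q-1)$, let $p\ge M+D$ be a large even integer, and consider the homogeneous polynomial
$$
P_0(x)=(\delta|x|)^p+\sum_{a=1}^M c_a\,g_a(x)^p.
$$
The conditions $P_0(v_b)=1$, $1\le b\le M$, form a linear system for $c_1,\ldots,c_M$. As $p\to\infty$, its matrix $\big(g_a(v_b)^p\big)$ tends to the identity matrix by Lemma~\ref{l2}, and its right-hand sides $1-(\delta|v_b|)^p$ tend to $1$. So we can fix $p$ for which the system has a solution with all $c_a>0$. The Hessian of $P_0$ is then positive definite at every $x\ne0$.

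Let $\mathcal A$ be the affine space of homogeneous polynomials $P$ of degree $p$ with $P(v_a)=1$ for all $a$. By homogeneity and compactness, every $P\in\mathcal A$ close enough to $P_0$ is positive and has a positive definite Hessian at every $x\ne 0$. For such a polynomial, $\{P\le1\}$ is an origin-symmetric, strictly convex body with smooth boundary. Its norm is $P^{1/p}$, and all $v_a$ are unit vectors in this norm.

Next we choose a generic member of the family. Note that the evaluations at $s\le p+1$ non-zero, pairwise non-proportional vectors $w_1,\ldots,w_s$ are linearly independent functionals on the space of homogeneous polynomials of degree $p$. Indeed, given $t$, choose for each $t'\ne t$ a linear form that vanishes at $w_{t'}$ but not at $w_t$. The product of these forms, multiplied by a suitable power of a linear form not vanishing at $w_t$, has degree $p$ and vanishes at all the vectors except $w_t$.

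Call $P\in\mathcal A$ {\it exceptional} if there are points $z_1,\ldots,z_q\in\R^d$ with $z_q=0$, and a set $E$ of $D+1$ pairs $s<t$, such that
\begin{itemize}
\item[(i)] the vectors $v_1,\ldots,v_M$ and $z_s-z_t$, $(s,t)\in E$, are non-zero and pairwise non-proportional;
\item[(ii)] $P(z_s-z_t)=1$ for all $(s,t)\in E$.
\end{itemize}
We use two standard facts about semialgebraic sets \cite[Sections 2.8 and 9.3]{BCR}: a projection does not increase the dimension, and a set whose fibres over $\R^D$ have dimension at most $k$ has dimension at most $D+k$. For fixed $E$, the pairs $(z,P)\in\R^D\times\mathcal A$ satisfying (i) and (ii) form a semialgebraic set. Since $M+D+1\le p+1$, each of its non-empty fibres over $\R^D$ is an affine subspace of codimension $D+1$ in $\mathcal A$. So this set, and hence its projection to $\mathcal A$, has dimension at most $\dim\mathcal A-1$. There are finitely many choices of $E$, and therefore the exceptional polynomials form a set with empty interior in $\mathcal A$. Fix a non-exceptional $P$ close to $P_0$, and let $X$ be $\R^d$ with the norm $P^{1/p}$.

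Suppose that $z_1,\ldots,z_q$ is an equilateral set in $X$. After scaling and translating, we may assume that all distances are $1$ and that $z_q=0$. We claim that different pairs of these points have non-proportional differences. Otherwise, as all the differences are unit vectors, we have $y-y'=w-w'$ for two different pairs $\{y,y'\}$ and $\{w,w'\}$. Then $y'\ne w'$, and
$$
y-y'=\frac{(y-w')+(w-y')}{2}.
$$
Thus a unit vector is the midpoint of two vectors of norm at most $1$. By strict convexity, $y-w'=y-y'$, which is impossible. This proves the claim.

Now join two of the points by an edge if their difference is proportional to some $v_a$, and so equals $\pm v_a$. By the claim, each $v_a$ accounts for at most one edge. Summing the differences along a cycle would then contradict the second assertion of Lemma~\ref{l2}. So the graph is a forest and has at most $q-1$ edges. The number of pairs that are not joined is at least
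$$
\binom q2-(q-1)=(q-1)\Big(d+\frac12\Big)=D+d+1.
$$
Let $E$ consist of any $D+1$ of these pairs. The vectors $v_a$ are non-zero and pairwise non-proportional by the first assertion of Lemma~\ref{l2}, so (i) holds. Condition (ii) holds because all distances are $1$. Thus $P$ is exceptional, contrary to its choice, and we conclude that $e(X)\le 2d+2$.
\end{proof}

\end{document}
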